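\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{Selfdual functionals and rates of homogenization for nonlinear evolutions in time-dependent random media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
Parabolic systems of the form
\[
\partial_t u-\dv a\big(t/\eps^2,x/\eps,\nabla u\big)\ni f
\]
are known to homogenize for large classes of monotone fluxes $a$ that are stationary in space and time. Rates of convergence have been available for linear fluxes and for certain reversible interface models. We prove an algebraic rate, with stretched exponential probability, for every maximal monotone flux of $p$-growth with $p>\max\{1,2d/(d+2)\}$. The flux may be degenerate, singular or multivalued, and it need not have a potential. It is required to decorrelate in time only. The proof regards the solution as the zero of a selfdual functional on path space, and uses neither correctors nor linearization. As an application, we obtain an algebraic rate for the scaling limit of the continuous Funaki--Spohn model with a general monotone drift, in every dimension.

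\section{Introduction}

Ghoussoub and Moameni \cite{GM} solve nonlinear evolution equations by showing that a non-negative \emph{selfdual} functional on path space attains the value zero. Our objective is to use this principle on a problem of another kind, the rate of homogenization of nonlinear evolutions in a medium that fluctuates randomly in space and time.

Let $U\subset\R^d$ be a bounded Lipschitz domain, let $Q=(0,T)\times U$, and fix $p>\max\{1,2d/(d+2)\}$. For $\R^N$-valued functions, the spaces $X=W^{1,p}_0(U)$ and $H=L^2(U)$ form an evolution triple $X\subset H\subset X^*$. We study
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\partial_tu^\eps=\dv\sigma^\eps+f,\qquad(\nabla u^\eps,\sigma^\eps)\in a(t/\eps^2,x/\eps,\omega)&\hbox{in }Q,\\
u^\eps=0\ \hbox{ on }(0,T)\times\partial U,\qquad u^\eps(0)=u_0 .
\end{array}\right.
\end{equation}
We write $z=(t,x)$ and $\M=\R^{N\times d}$. For $Z=(\xi,q)$ and $Z'=(\xi',q')$ in $\M\times\M$, we set
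\[
e(Z)=|\xi|^p+|q|^{p'},\qquad [Z,Z']=\xi\cdot q'+\xi'\cdot q .
\]
The medium is a measurable family of maximal monotone graphs $a(z,\omega)\subset\M\times\M$ with the following properties.
\begin{itemize}
\item[(A)] For some $\lambda>0$, we have $\xi\cdot q\ge\lambda e(Z)-\lambda^{-1}$ for all $Z\in a(z,\omega)$.
\item[(B)] It is \emph{stationary}: $a(z+k,\omega)=a(z,\tau_k\omega)$ for a measure preserving action $(\tau_k)_{k\in\Z^{1+d}}$.
\item[(C)] It has range $1$ in time.
\end{itemize}
Here a field has \emph{range $R$ in time} if there are $\sigma$-algebras $\mathcal F_J$, increasing with the interval $J\subset\R$, such that its restriction to $J\times\R^d$ is Borel$\,\otimes\,\mathcal F_J$-measurable, and $\mathcal F_J$, $\mathcal F_{J'}$ are independent whenever ${\rm dist}(J,J')\ge R$. The basic example is the $p$-Laplacian $q=c(z,\omega)|\xi|^{p-2}\xi$, with $c$ a random checkerboard in space-time.

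We now recall the variational formulation. A convex function $L$ on $\M\times\M$ is a \emph{selfdual Lagrangian} if it coincides with
\[
L^*(Z):=\sup_{Z'}\{[Z,Z']-L(Z')\}.
\]
This is the notion used in \cite{GM}, up to the sign of $q$. It implies that $L(Z)\ge\xi\cdot q$ and that
\[
\bar\partial L:=\{Z;\ L(Z)=\xi\cdot q\}
\]
is a maximal monotone graph. Conversely, every such graph arises in this way \cite{G}. Call $(u,\sigma)$ \emph{admissible} if $u\in L^p(0,T;X)\cap C([0,T];H)$, $\sigma\in L^{p'}(Q)$, $\partial_tu=\dv\sigma+f$ and $u(0)=u_0$. If $a=\bar\partial L$ and $L^\eps(z,\cdot)=L(t/\eps^2,x/\eps,\omega,\cdot)$, then for admissible pairs
\begin{equation}\label{I}
\begin{split}
I_\eps(u,\sigma)&:=\int_Q\big(L^\eps(z,\nabla u,\sigma)-f\cdot u\big)+\tfrac12\|u(T)\|_2^2-\tfrac12\|u_0\|_2^2\\
&=\int_Q\big(L^\eps(z,\nabla u,\sigma)-\nabla u\cdot\sigma\big)\ge0 .
\end{split}
\end{equation}
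The solutions of (\ref{eq}) are the zeros of $I_\eps$. They exist for $u_0\in H$ and $f\in L^\infty(Q)$, by the classical theory of monotone operators or by the principle of \cite{GM,G}, which goes back to \cite{BE}. The component $u^\eps$ is unique, and $u_0\mapsto u^\eps(t)$ is non-expansive in $H$.

Qualitative homogenization of nonlinear equations of this type is proved in \cite{EP,CDS}. Selfdual Lagrangians were first used for homogenization in \cite{GMZ}, for periodic elliptic problems. For time-dependent media in divergence form, the quantitative theory is essentially linear. Armstrong, Bordas and Mourrat \cite{ABM} obtained an algebraic rate for linear equations with finite range of dependence in space and time, and sharp linear estimates can be found in \cite{GX}. See \cite{LS} for equations in nondivergence form. The nonlinear exceptions we know of concern reversible Langevin dynamics on the lattice \cite{AD,Da}.

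The methods developed for nonlinear elliptic equations rely either on uniform convexity \cite{AS,AM} or on linearization around a corrector \cite{FN,CG}. As explained in \cite{CG}, the degeneracy of the $p$-Laplacian is an obstruction to the latter. To our knowledge, no rate has been proved for (\ref{eq}) even for general Lipschitz and strongly monotone fluxes. The following is a particular case of the result of Section 3.

\begin{theorem}\label{main}
Assume (A), (B) and (C). There exist a deterministic maximal monotone graph $\bar a$ and constants $\alpha,\eps_0>0$ such that, for each $\eps<\eps_0$, the following holds with probability at least $1-\exp(-\eps^{-\alpha})$. For all data with $\|\nabla u_0\|_p+\|f\|_\infty\le\eps^{-\alpha}$,
\[
\sup_{0\le t\le T}\|u^\eps(t)-\bar u(t)\|_{L^2(U)}\le\eps^\alpha ,
\]
where $\bar u$ solves (\ref{eq}) with $\bar a$ in place of $a$.
\end{theorem}

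No strict monotonicity or continuity of the flux is assumed, and no mixing in space. On the other hand, the exponent $\alpha$ is small and we make no claim of optimality. Random media that do not depend on time are excluded by (C). The result passes to time-boundary conditions of the type considered in \cite{GM}.

\begin{corollary}\label{bc}
Fix $u_0\in X$, $f\in L^\infty(Q)$ and $|\kappa|<1$. Replace the initial condition in both problems by $u(0)=\kappa u(T)+u_0$. Then the estimate of Theorem \ref{main} holds for small $\eps$, with a smaller $\alpha>0$.
\end{corollary}

Our main application concerns the continuous version of the Funaki--Spohn model \cite{FS} introduced by Cardaliaguet, Dirr and Souganidis \cite{CDS}. Let $A\in C_c^\infty(\R^d)$, let $(B^k)_{k\in\Z^d}$ be independent Brownian motions in $\R^N$, and consider
\begin{equation}\label{spde}
du^\eps=\big(\dv a(\nabla u^\eps)+f\big)\,dt+\sum_{k\in\Z^d}A(x/\eps-k)\,dB^k_t,\qquad u^\eps|_{\partial U}=0,\quad u^\eps(0)=u_0 .
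\end{equation}
The convergence in \cite{CDS} is qualitative, and is proved for Lipschitz, strongly monotone drifts.

\begin{theorem}\label{noise}
Let $a:\M\to\M$ be a continuous monotone map whose graph satisfies (A). There are a maximal monotone graph $\bar a$, depending only on $a$ and $A$, and $\alpha>0$ such that for deterministic data $u_0\in X$, $f\in L^\infty(Q)$ and all small $\eps$,
\[
\E\sup_{0\le t\le T}\|u^\eps(t)-\bar u(t)\|_{L^2(U)}^2\le C\eps^\alpha .
\]
Here $\bar u$ solves the deterministic problem (\ref{eq}) with the graph $\bar a$.
\end{theorem}

The proofs rest on the fact that the minimum in (\ref{I}) is known beforehand to be zero, and that the homogenized Lagrangian $\bar L$ is again selfdual. It is therefore enough to bound $L^\eps$ from \emph{below} by $\bar L$, on average, along admissible paths. We sort the paths according to their coarse profile, and minimize within each class. These minima concentrate, because the energy of a path is spread over many independent time slabs. Their expectations are bounded below by $\bar L$, because the translates of a minimizer average to an almost admissible stationary field.

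The separation of fluctuations from bias is familiar from first passage percolation and Hamilton--Jacobi equations \cite{Al,ACS}. Averaging over translations to produce stationary competitors is also a known device; see for instance \cite{KRV}.

\section{Basic properties of selfdual Lagrangians and their evolutions}

Our Lagrangians will satisfy
\begin{equation}\label{gr}
\Lambda^{-1}e(Z)-m\le L(Z)\le\Lambda e(Z)+m .
\end{equation}
By convexity, $L(Z+Y)\le(1-s)L(Z)+sL(Z+Y/s)$, and hence
\begin{equation}\label{lip}
L(Z+Y)\le L(Z)+Cs\big(m+e(Z)+e(Y/s)\big)\qquad\hbox{for }0<s\le1 .
\end{equation}
The first lemma is known \cite{G,GMZ}. We recall its proof, since we need $L$ to depend locally on $a$.

\begin{lemma}\label{rep}
Under (A), (B), (C), we have $a=\bar\partial L$ for a stationary field of selfdual Lagrangians that has range $1$ in time and satisfies (\ref{gr}) with constants $\Lambda$ and $m$.
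\end{lemma}
\noindent{\bf Proof:} Let $F(Z)=\sup_{Z'\in a}\{[Z,Z']-\xi'\cdot q'\}$ be the Fitzpatrick function of $a$ \cite{Fi}. Then $\xi\cdot q\le F\le F^*$, the first inequality is strict outside $a$, and both are equalities on $a$. By (A), $F\le C(1+e)$. With $e_0(Z)=|\xi|^p/p+|q|^{p'}/p'$, set
\[
L(Z)=\inf_Y\big\{\tfrac12F(Z+Y)+\tfrac12F^*(Z-Y)+e_0(Y)\big\}.
\]
Since $e_0^*=e_0$, Fenchel duality gives $L^*=L$. The choice $Y=0$ gives $L\le F^*$. Hence $F\le L$, and $\bar\partial L=a$.

By Minty's theorem, $a$ contains a point $Z_0=(\xi_0,-\xi_0)$, which is bounded by (A). The choice $Y=Z-Z_0$ gives the upper bound in (\ref{gr}), and the lower bound follows by duality. All these operations are performed at fixed $(z,\omega)$ and preserve measurability \cite[Ch.~14]{RW}.\eop

For a stationary field $F$, put $\av F=\E\int_{[0,1)^{1+d}}F\,dz$. Let $L^r_\#$ be the space of stationary fields with $\av{|F|^r}<\infty$. Translations in $z$ act on it as a strongly continuous group of isometries, so that we can mollify and integrate by parts. Let $\mathcal P$ be the closure in $L^p_\#\times L^{p'}_\#$ of the space of pairs
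\[
(\nabla W,G)\qquad\hbox{with}\qquad W\in L^p_\#,\quad\av G=0,\quad\partial_tW=\dv G .
\]
The homogenized Lagrangian and graph are defined by
\[
\bar L(Z)=\inf_{Y\in\mathcal P}\av{L(\cdot,Z+Y)},\qquad\bar a=\bar\partial\bar L .
\]

\begin{lemma}\label{hom}
Let $L$ be a stationary field of selfdual Lagrangians satisfying (\ref{gr}) with $m\in L^1_\#$. Then $\bar L$ is selfdual and satisfies (\ref{gr}) with $\av m$ in place of $m$.
\end{lemma}
\noindent{\bf Proof:} The bounds follow from the choice $Y=0$ and from Jensen's inequality. Pair $L^p_\#\times L^{p'}_\#$ with itself through $\av{[\cdot,\cdot]}$. We claim that the elements of mean zero which annihilate $\mathcal P$ are exactly those of $\mathcal P$.

For a mollified generating pair, $\av{\nabla W\cdot G}=-\av{W\cdot\partial_tW}$, and $W\cdot\partial_tW\in L^1_\#$. If the first factor $W$ is truncated componentwise, this product becomes the time derivative of an element of $L^1_\#$. Its mean is therefore zero. By continuity and polarization, $\mathcal P$ annihilates itself.

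Conversely, let $(v,g)$ have mean zero and annihilate $\mathcal P$. We may assume that it has been mollified. Testing with pairs $(0,G)$ such that $\dv G=0$ gives ${\rm curl}\,v=0$. Testing with pairs $(\nabla\dv\Phi,\partial_t\Phi)$ gives $\partial_tv=\nabla\dv g$. Let $H_s$ be the heat semigroup in $x$, and let $W_s=-\int_0^s\dv H_rv\,dr$. Then
\[
\nabla W_s=v-H_sv,\qquad\partial_tW_s=\dv(g-H_sg),
\]
so that $(v,g)-H_s(v,g)\in\mathcal P$.

Let $(v_\infty,g_\infty)$ be a weak limit point of $H_s(v,g)$ as $s\to\infty$. It has mean zero and does not depend on $x$. Now $\mathcal P$ contains $(0,G)$ for every $G$ with these two properties. It follows that $(v-v_\infty,g)\in\mathcal P$, and thus that $\av{v_\infty\cdot G}=0$ for all such $G$. The choice $G=|v_\infty|^{p-2}v_\infty-\av{|v_\infty|^{p-2}v_\infty}$ gives $v_\infty=0$. The claim is proved.

The functional $Y\mapsto\av{L(\cdot,Y)}$ is convex, continuous and equal to its conjugate. By Fenchel duality and the claim,
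\[
\bar L^*(Z)=\sup_{Y\in\mathcal P+\M\times\M}\av{[Y,Z]-L(\cdot,Y)}=\min_{Y\in\mathcal P}\av{L(\cdot,Z+Y)}=\bar L(Z).
\]
\eop

The next lemma contains all the regularity that we shall use. Put $\Sigma_r=\{x\in U;\ {\rm dist}(x,\partial U)<r\}$ and $\bar p=\max\{p,p'\}$, and extend elements of $X$ by zero. For a Lipschitz domain there is $K\ge2$ such that
\begin{equation}\label{poin}
\|g\|_{L^p(\Sigma_{2r})}\le Cr\|\nabla g\|_{L^p(\Sigma_{Kr})}\qquad\hbox{for }g\in X .
\end{equation}
Given $M\ge1$, we write $A\lesssim B$ when $A\le CM^CB$ with $C$ independent of $M$.

\begin{lemma}\label{apriori}
Let $\|\nabla u_0\|_p+\|f\|_\infty\le M$. Let $(u,\sigma)$ be an admissible pair such that $\nabla u\cdot\sigma\ge\Lambda^{-1}e(\nabla u,\sigma)-M$ a.e. There is $\gamma\in(0,1]$, independent of $M$ and of the pair, such that:
\begin{enumerate}
\item $\int_{J\times U}e(\nabla u,\sigma)\lesssim|J|^\gamma$ for every interval $J\subset[0,T]$;
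\item $\|u(t)\|_2\lesssim1$, $\ \|u(t,\cdot+y)-u(t')\|_2\lesssim(|t-t'|+|y|)^\gamma$ and $\|u(t)\|_{L^2(\Sigma_r)}\lesssim r^\gamma$;
\item $\int_{(0,T)\times\Sigma_r}e(\nabla u,\sigma)\lesssim r^\gamma$.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof:} The exponent $\gamma$ is allowed to decrease along the proof. Set $E(t)=M^{\bar p}+\int_Ue(\nabla u,\sigma)\,dx$ for $t>0$. For $t<0$, set $E(t)=M^{\bar p}$ and $u(t)=u_0$. Test the equation on $(s,t)$ with $u-u(s)$, where $s=0$ or $s$ is any time with $u(s)\in X$. The inequalities of Young and Poincar\'e give
\begin{equation}\label{A1}
\|u(t)-u(s)\|_2^2+\int_s^tE\le C_0(t-s)E(s)\qquad\hbox{for a.e. }s\hbox{ and all }t\in(s,T],
\end{equation}
with $C_0\ge1$ independent of $M$. Negative values of $s$ are covered by the case $s=0$. In particular, $\int_{-T}^TE\lesssim1$ and $\|u(t)\|_2\lesssim1$.

For fixed $t$, the function $\phi(r)=\int_{t-r}^tE$ satisfies $\phi\le C_0r\phi'$ a.e. Hence $r^{-1/C_0}\phi(r)$ is nondecreasing, and $\phi(r)\lesssim r^{1/C_0}$ for $r\le T$. This proves 1.

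Given $t$ and $r\le T$, we can therefore choose $s\in(t-r,t)$ with $E(s)\lesssim r^{\gamma-1}$. By (\ref{A1}), the function $g=u(s)$ satisfies
\begin{equation}\label{good}
\|\nabla g\|_p\lesssim r^{-1/p},\qquad\|u(t')-g\|_2^2\lesssim r^\gamma\quad\hbox{for }t\le t'\le\min\{t+r,T\}.
\end{equation}
This gives the continuity in time. Since $p>2d/(d+2)$, the Sobolev embedding yields $\mu>0$ such that
\[
\|g(\cdot+y)-g\|_2+\|g\|_{L^2(\Sigma_{|y|})}\le C|y|^\mu\|\nabla g\|_p\qquad\hbox{for }|y|\le1 .
\]
Taking $r=T|y|^\mu$ proves the rest of 2.

For 3 we fill the hole, as in \cite{Wi}. Let $b(r)$ be the integral to be estimated. Test the equation with $\zeta u$, where $0\le\zeta\le1$, $\zeta=1$ on $\Sigma_r$, $\zeta=0$ outside $\Sigma_{2r}$ and $|\nabla\zeta|\le1/r$. By (\ref{poin}) and 2,
\[
b(r)\le C\big(b(Kr)-b(r)\big)^{1/p'}b(Kr)^{1/p}+CM^Cr^\gamma .
\]
Young's inequality gives $b(r)\le\vartheta\,b(Kr)+CM^Cr^\gamma$, with $\vartheta<1$ independent of $M$. Iteration concludes the proof.\eop

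\section{A selfdual comparison principle for oscillating evolutions}

We now prove a more general form of Theorem \ref{main}. It allows unbounded coefficients and long memory, both of which occur in Section 4.

\begin{theorem}\label{gen}
Let $L$ be a stationary field of selfdual Lagrangians satisfying (\ref{gr}), with $\Lambda$ constant and $m\ge1$ stationary. Suppose that there is $\nu\in(0,1]$ with the following property. For every large $R$, there is a random integrand $L_R$, continuous in $Z$, of range $R$ in time and with $|L_R|\le R(1+e)$, such that on each cube $k+[0,1)^{1+d}$, $k\in\Z^{1+d}$, the inequalities
\begin{equation}\label{mix}
m\le R,\qquad|L(z,Z)-L_R(z,Z)|\le R^{-\nu}(1+e(Z))\quad\hbox{for all }Z
\end{equation}
hold with probability at least $1-\exp(-R^\nu)$. Then the conclusion of Theorem \ref{main} holds for $a=\bar\partial L$ and $\bar a=\bar\partial\bar L$.
\end{theorem}

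Theorem \ref{main} follows from Lemma \ref{rep}, with $L_R=L$. Note that (\ref{mix}) gives $m$ finite moments of all orders.

Let $h=\eps^{1/n}$, where $n$ is a large constant that will be chosen last. The constants $C$ do not depend on $n$, and $\eps$ is always small enough in terms of all the constants.

Let $\chi_h$ be the convolution of a standard mollifier of radius $h/2$ on $\R^{1+d}$ with the normalized indicator function of $[0,\eps^2)\times[0,\eps)^d$. It is a smooth probability density supported in $(-h,h)^{1+d}$, and $|D^j\chi_h|\le C_jh^{-d-1-j}$. Writing $k_\eps=(\eps^2k_0,\eps k_1,\dots,\eps k_d)$, we have
\begin{equation}\label{part}
\eps^{d+2}\sum_{k\in\Z^{1+d}}\chi_h(z-k_\eps)=1\qquad\hbox{for all }z .
\end{equation}
A \emph{window} is a function $\chi=\chi_h(\cdot-z_0)$ with $z_0+[-h,h]^{1+d}\subset Q$.

Let $\mathcal K$ be the deterministic set of fields $Z=(\nabla u,\sigma)$ on $Q$ such that $u\in L^p(0,T;X)$ and
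\[
\|u\|_{L^\infty(0,T;H)}+\|\partial_tu-\dv\sigma\|_\infty\le h^{-1},\qquad\int_{J\times U}e(Z)\le h^{-1}|J|^\gamma
\]
for all intervals $J\subset[0,T]$, with $\gamma$ as in Lemma \ref{apriori}. For $Z\in\mathcal K$ and any window,
\begin{equation}\label{bd}
\int\chi\,(1+e(Z))\le h^{-d-3},\qquad\int_{J\times U}\chi\,(1+e(Z))\le h^{-d-3}|J|^\gamma .
\end{equation}
The main step is the following one-sided comparison of the two Lagrangians.

\begin{proposition}\label{key}
If $n$ is large enough, then with probability at least $1-\exp(-1/h)$,
\[
\bar L\Big(\int\chi Z\Big)\le\int\chi\,L^\eps(z,Z(z))\,dz+h\qquad\hbox{for all }Z\in\mathcal K\hbox{ and all windows }\chi .
\]
\end{proposition}

Set $\eta=h^{d+6}$. We first show that the fine part of a path can be cut off without violating the differential constraint.

\begin{lemma}\label{dec}
There is a convolution operator $P$, whose kernel is a probability density supported in $[-h,h]^{1+d}$ with Lipschitz constant at most $h^{-C}$, such that for every $Z\in\mathcal K$ and every window,
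\[
\chi Z=(\nabla w,g)+P(\chi Z)+Y .
\]
Here $w$, $g$ and $Y=(Y_1,Y_2)$ are supported in $z_0+[-2h,2h]^{1+d}$, and
\[
\partial_tw=\dv g,\qquad\int g=0,\qquad\|w\|_p\le h^{-C},\qquad\|Y_1\|_p+\|Y_2\|_{p'}\le\eta .
\]
\end{lemma}
\noindent{\bf Proof:} Let $P=P_tP_x$, where $P_t$ is a mollification in $t$ at scale $\theta$, and $P_x$ is a radial mollification in $x$ at scale $\delta$. We have
\[
I-P_t=\partial_t(\varphi*_t\cdot),\qquad I-P_x=\dv(\psi*_x\cdot),
\]
where $|\varphi|\le1_{[-\theta,\theta]}$, and $\psi$ is an odd vector field with $|\psi|\le C|x|^{1-d}1_{B_\delta}$. Put $f=\partial_tu-\dv\sigma$ and
\[
s=\partial_t(\chi u)-\dv(\chi\sigma)=u\,\partial_t\chi-\sigma\nabla\chi+\chi f .
\]
Define
\[
w=(I-P)(\chi u)-\varphi*_tP_xs,\qquad g=(I-P)(\chi\sigma)+\psi*_xs .
\]
The identity $I-P=(I-P_x)+(I-P_t)P_x$ gives $\partial_tw=\dv g$. Also $\int g=0$, since $\psi$ is odd. The remainder is
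\[
Y_1=-(I-P_x)(u\otimes\nabla\chi)+\varphi*_tP_x\big(\nabla s-\partial_t(u\otimes\nabla\chi)\big),\qquad Y_2=-\psi*_xs .
\]

The first term of $Y_1$ has $L^p$ norm at most $h^{-C}\delta$. By the equation, $\nabla s-\partial_t(u\otimes\nabla\chi)$ is a sum of space derivatives, of order at most one, of functions with $L^1$ norm at most $h^{-C}$. Its image under $P_x$ thus has norm at most $h^{-C}\delta^{-d-1}$ in $L^1_tL^\infty_x$. Since $\|\varphi\|_p\le C\theta^{1/p}$, we obtain
\[
\|Y_1\|_p\le h^{-C}\big(\delta+\theta^{1/p}\delta^{-d-1}\big).
\]
Next, $s$ has norm at most $h^{-C}$ in $L^{p'}+L^\infty_tL^2_x$. Young's inequality gives
\[
\|Y_2\|_{p'}\le h^{-C}\delta^{\,1-d(1/p-1/2)_+},
\]
and this exponent is positive because $p>2d/(d+2)$. It remains to choose first $\delta$, and then $\theta$, as large fixed powers of $h$.\eop

The next lemma gives the lower bound in expectation. It uses stationarity and convexity, but no independence.

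\begin{lemma}\label{mean}
Fix a window $\chi$. Let $\mathcal C\subset\mathcal K$ be a countable set such that $\|P(\chi Z)-P(\chi Z')\|_\infty\le\eta$ for all $Z,Z'\in\mathcal C$, and let
\[
F(\omega)=\inf_{Z\in\mathcal C}\int\chi\,L^\eps(z,\omega,Z(z))\,dz .
\]
If $n$ is large enough, then $\bar L(\int\chi Z')\le\E F+h^2$ for every $Z'\in\mathcal C$.
\end{lemma}
\noindent{\bf Proof:} For a random function $\phi$ supported in $z_0+[-2h,2h]^{1+d}$, define
\[
S\phi(z,\omega)=\eps^{d+2}\sum_{k\in\Z^{1+d}}\phi(z-k_\eps,\tau_k\omega).
\]
This field is stationary in the variables $(t/\eps^2,x/\eps)$, and $\av\cdot$ will refer to these variables. The operator $S$ commutes with derivatives. The weights of the non-zero terms add up to at most $1$, and so
\[
\av{S\phi}=\E\int\phi,\qquad\av{|S\phi|^r}\le\E\int|\phi|^r\quad\hbox{for }r\ge1 .
\]

Choose $Z=Z_\omega\in\mathcal C$ measurably, so that $\int\chi L^\eps(z,\omega,Z_\omega)\le F(\omega)+\eta$. By stationarity, $L^\eps(z,\omega,\cdot)=L^\eps(z-k_\eps,\tau_k\omega,\cdot)$. By (\ref{part}), $S(\chi Z)$ is a convex combination of values of $Z$. Jensen's inequality and (\ref{bd}) then give
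\begin{equation}\label{jen}
\av{L^\eps(\cdot,S(\chi Z))}\le\av{S(\chi L^\eps(\cdot,Z))}\le\E F+\eta,\qquad\av{e(S(\chi Z))}\le h^{-d-3}.
\end{equation}

Now apply $S$ to the decomposition of $\chi Z_\omega$ given by Lemma \ref{dec}. The pair $S(\nabla w,g)$ belongs to $\mathcal P$, with potential $W=\eps^{-1}Sw(\eps^2t,\eps x)$. The field $SP(\chi Z)$ is within $\eta$ of $SP(\chi Z')$. The latter is a Riemann sum of a \emph{deterministic} function with Lipschitz constant at most $h^{-C}$. It therefore differs from $\int P(\chi Z')=\int\chi Z'$ by at most $h^{-C}\eps\le\eta$. Consequently,
\[
S(\chi Z)=\int\chi Z'+S(\nabla w,g)+Y'\qquad\hbox{with}\qquad\av{e(Y'/\eta)}\le C .
\]
By the definition of $\bar L$, by (\ref{lip}) with $s=\eta$, and by (\ref{jen}),
\[
\bar L\Big(\int\chi Z'\Big)\le\av{L^\eps(\cdot,S(\chi Z)-Y')}\le\E F+C\eta h^{-d-3}\le\E F+h^2 .
\]
\eop

We shall use the following concentration inequality. Let $X_i=(X_{i,j})_j$ be finitely many independent random vectors. Assume that $|X_{i,j}|\le c_{i,j}$, where the $c_{i,j}$ are constants with $\sum_ic_{i,j}^2\le V$ for every $j$. Then $G=\inf_j\sum_iX_{i,j}$ satisfies
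\begin{equation}\label{conc}
\mathbb P(G<\E G-s)\le\exp(-s^2/8V).
\end{equation}
For finitely many $j$, this is \cite[Theorem 6.7]{BLM} applied to $-G$. Indeed, a change of $X_i$ increases $G$ by at most $2c_{i,j^*}$, where $j^*$ is a minimizing index. The countable case follows by monotone convergence.

\medskip
\noindent{\bf Proof of Proposition \ref{key}:} Let $R$ be the smallest integer with $R^\nu\ge h^{-d-6}$. Let $\Omega_1$ be the event that (\ref{mix}) holds on all the unit cubes that meet the rescaled cylinder $Q$. Then
\[
\mathbb P(\Omega_1^c)\le C\eps^{-d-2}\exp(-R^\nu).
\]
On $\Omega_1$, both sides of the desired inequality are continuous in $Z\in L^p\times L^{p'}$. They are also Lipschitz in $z_0$, with constant at most $h^{-C}$. It is thus enough to prove the inequality with $5h^2$ in place of $h$, for $Z$ in a countable dense subset of $\mathcal K$, and for a suitable family of at most $h^{-C}$ windows.

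Fix one of these windows. Cut the time axis into consecutive intervals of length $\eps^2R$, and colour them periodically with $R^2$ colours. By (\ref{bd}), each $Z$ has a colour that carries at most $h^{-d-3}R^{-2}$ of the integral $\int\chi(1+e(Z))$.

The functions $P(\chi Z)$ have support in a fixed cube, and their Lipschitz constants are at most $h^{-C}$. We can therefore split our countable set into at most $\exp(h^{-C})$ classes $\mathcal C$, each of which satisfies the hypothesis of Lemma \ref{mean} and has one such colour in common.

Fix a class, and remove the intervals of its colour. What remains of $Q$ consists of slabs $B$ of duration at most $\eps^2R^3$, at mutual distance at least $\eps^2R$. With $F$ as in Lemma \ref{mean}, set
\[
G=\inf_{Z\in\mathcal C}\sum_B\int_B\chi\,L_R^\eps(z,Z(z))\,dz .
\]
On $\Omega_1$ we have $|F-G|\le h^{-d-3}(R^{-\nu}+R^{-1})\le h^2$. On the whole probability space, $|F|+|G|$ has second moment at most $h^{-C}$. The Cauchy--Schwarz inequality on $\Omega_1^c$ then gives $\E|F-G|\le2h^2$.

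The contributions of the slabs are independent, and they are bounded by the constants $c_B(Z)=R\int_B\chi(1+e(Z))$. By (\ref{bd}),
\[
\sum_Bc_B(Z)^2\le(Rh^{-d-3})^2(\eps^2R^3)^\gamma\le h^{2\gamma n-C}.
\]
Hence (\ref{conc}) yields
\[
\mathbb P(G<\E G-h^2)\le\exp(-h^{C-2\gamma n}).
\]
We now choose $n$ so large that the sum of these probabilities over all windows and classes, together with $\mathbb P(\Omega_1^c)$, is at most $\exp(-1/h)$. Outside the union of these events, Lemma \ref{mean} gives for every $Z\in\mathcal C$
\[
\int\chi L^\eps(z,Z)\ge F\ge G-h^2\ge\E G-2h^2\ge\E F-4h^2\ge\bar L\Big(\int\chi Z\Big)-5h^2 .
\]
\eop

\noindent{\bf Proof of Theorem \ref{gen}:} Let $M=h^{-\beta}$ with $\beta>0$ small. We work on the event of Proposition \ref{key}, and we also assume that $m\le M$ on the rescaled cylinder. The latter fails with probability at most $C\eps^{-d-2}\exp(-M^\nu)$.

Take data with $\|\nabla u_0\|_p+\|f\|_\infty\le M$, and let $Z=(\nabla u^\eps,\sigma^\eps)$ and $\bar Z=(\nabla\bar u,\bar\sigma)$. Both pairs are zeros of their selfdual functionals, that is,
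\begin{equation}\label{zero}
L^\eps(z,Z)=\nabla u^\eps\cdot\sigma^\eps,\qquad\bar L(\bar Z)=\nabla\bar u\cdot\bar\sigma\qquad\hbox{a.e. in }Q .
\end{equation}
Lemma \ref{apriori} therefore applies to both, and $Z\in\mathcal K$ if $\beta$ is small.

For $y\in{\rm supp}\,\chi_h$, put
\[
D_y(z)=u^\eps(z+y)-\bar u(z),\qquad G_y(z)=\sigma^\eps(z+y)-\bar\sigma(z).
\]
Since $\bar L$ is selfdual, we have $\bar L(Z')\ge[Z',\bar Z(z)]-\bar L(\bar Z(z))$ for every $Z'$. Take $Z'=\int\chi_h(y)Z(z+y)\,dy$, and use Proposition \ref{key} and (\ref{zero}). For almost every centre $z$ of a window, we find
\begin{equation}\label{mon}
\int\chi_h(y)\,\nabla D_y(z)\cdot G_y(z)\,dy\ge-h .
\end{equation}

Fix $\tau\in[6h,T]$, and let $\zeta(z)=\zeta_1(t)\zeta_2(x)$, with $0\le\zeta_i\le1$. The function $\zeta_1$ rises linearly from $0$ to $1$ on $[2h,3h]$, falls linearly to $0$ on $[\tau-3h,\tau-2h]$, and is constant elsewhere. The function $\zeta_2$ vanishes on $\Sigma_{2\sqrt dh}$, equals $1$ on $U\setminus\Sigma_{4\sqrt dh}$, and satisfies $|\nabla\zeta_2|\le C/h$. Testing the equation for $D_y$ with $\zeta D_y$, we get
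\[
-\frac12\int\partial_t\zeta\,|D_y|^2+\int\zeta\,\nabla D_y\cdot G_y=-\int G_y\cdot(D_y\otimes\nabla\zeta)+\int\zeta\,\big(f(\cdot+y)-f\big)\cdot D_y .
\]
We estimate three of these terms by means of Lemma \ref{apriori}.
\begin{itemize}
\item By part 2, the first term on the left differs from $\frac12\|u^\eps(\tau)-\bar u(\tau)\|_2^2$ by $\lesssim h^\gamma$.
\item By (\ref{poin}) and part 3, the first term on the right is $\lesssim h^{\gamma/p'}$ in absolute value.
\item By part 2, the last term differs from $\int(\zeta(\cdot-y)-\zeta)f\cdot(u^\eps-\bar u)$ by $\lesssim h^\gamma$. This integral is $\lesssim h^{1/2}$, since $\zeta(\cdot-y)-\zeta$ is supported in a set of measure at most $Ch$.
\end{itemize}
Integrating against $\chi_h(y)\,dy$ and using (\ref{mon}), we arrive at
\[
\|u^\eps(\tau)-\bar u(\tau)\|_2^2\le CM^Ch^{\gamma'},\qquad\gamma'=\min\{\gamma/p',1/2\}.
\]
For $\tau<6h$, the same bound follows from part 2 of the lemma. We conclude by choosing first $\beta$, and then $\alpha$, small enough.\eop

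\noindent{\bf Proof of Corollary \ref{bc}:} Let $S^\eps_t$ and $\bar S_t$ be the solution maps of the two initial-value problems. They are non-expansive in $H$, so both time-boundary problems are uniquely solvable.

Let $b=\bar u(0)$. There is $s<T/2$ with $\bar u(s)\in X$. Applying (\ref{good}) on $[s,T]$ with $r=\eps^\alpha$, we find $g\in X$ such that $\|\nabla g\|_p\le C\eps^{-\alpha/p}$ and $\|\bar u(T)-g\|_2\le C\eps^{\alpha\gamma/2}$. Theorem \ref{main} applies to the datum $\kappa g+u_0$, which is within $C\eps^{\alpha\gamma/2}$ of $b$. Hence
\[
\sup_t\|S_t^\eps b-\bar S_tb\|_2\le\rho:=C\eps^{\alpha\gamma/2}.
\]
It follows that $\|u^\eps(0)-b\|_2\le|\kappa|\,(\|u^\eps(0)-b\|_2+\rho)$, and therefore $\sup_t\|u^\eps(t)-\bar u(t)\|_2\le\rho/(1-|\kappa|)$.\eop

\section{Application to stochastically forced evolutions}

Equation (\ref{spde}) has a unique variational solution, to which It\^o's formula for the square of the $H$-norm applies \cite{KR}. Following \cite{CDS}, we shall subtract a solution of the stochastic heat equation, which turns the noise into a random medium.

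We may assume that $B^k_t=\eps\beta^k(t/\eps^2)$, where the $\beta^k$ are independent two-sided Brownian motions. With $A_s=H_sA$, define
\[
\Gamma(t,x)=\sum_k\int_{-\infty}^td\beta^k(s)\otimes\nabla A_{t-s}(x-k),
\]
and let $\Gamma_R$ be the same expression with the integral restricted to $[t-R,t]$. The heat kernel bounds give
\begin{equation}\label{heat}
\sum_k|\nabla^jA_s(x-k)|^2\le C_j(1+s)^{-d/2-j}.
\end{equation}
Thus $\Gamma$ is a stationary Gaussian field, and $\Gamma_R$ has range $R$ in time.

Let $L_0$ be the Lagrangian of Lemma \ref{rep} for the graph of $a$. Put $\hat\Gamma=(\Gamma,\Gamma)$ and
\begin{equation}\label{LG}
L(z,Z)=L_0(Z+\hat\Gamma(z))-[Z,\hat\Gamma(z)]-|\Gamma(z)|^2 .
\end{equation}

\begin{lemma}\label{gauss}
The field $L$ satisfies the hypotheses of Theorem \ref{gen}, and $\bar\partial L(z)$ is the graph of $\xi\mapsto a(\xi+\Gamma(z))-\Gamma(z)$.
\end{lemma}
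\noindent{\bf Proof:} A change of variables shows that $L^*=L$. Since
\[
L(z,Z)-\xi\cdot q=L_0(Z+\hat\Gamma)-(\xi+\Gamma)\cdot(q+\Gamma),
\]
the graph is as stated. Young's inequality gives (\ref{gr}) with $m=C(1+|\Gamma|)^{\bar p}$.

By (\ref{heat}), on a unit cube the field $\Gamma$ has variance at most $C$, and its increments have variance at most $C|z-z'|$. The same holds for $R^{d/4}(\Gamma-\Gamma_R)$, uniformly in $R\ge1$. The suprema of these two fields on the cube therefore have uniformly Gaussian tails.

Let $c=1/(8\bar p+8)$. Define $L_R$ by (\ref{LG}), with $\Gamma$ replaced by $\Gamma_R1_{\{|\Gamma_R|\le R^c\}}$. Then $|L_R|\le R(1+e)$ for large $R$. With probability at least $1-C\exp(-R^{2c}/C)$, we have $|\Gamma|\le R^c/2$ and $|\Gamma-\Gamma_R|\le R^{c-d/4}$ on the cube. In that case $m\le R$, and (\ref{lip}) gives
\[
|L-L_R|\le CR^{c-d/4}R^{c\bar p}(1+e)\le CR^{-1/8}(1+e).
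\]
So (\ref{mix}) holds with $\nu=c$.\eop

\noindent{\bf Proof of Theorem \ref{noise}:} Let $\bar a=\bar\partial\bar L$, and write $\Gamma^\eps=\Gamma(t/\eps^2,x/\eps)$. Let $v^\eps$ be the solution, which is adapted, of
\[
\partial_tv^\eps=\dv\big(a(\nabla v^\eps+\Gamma^\eps)-\Gamma^\eps\big)+f,\qquad v^\eps|_{\partial U}=0,\qquad v^\eps(0)=u_0 .
\]
The energy inequality bounds $\sup_t\|v^\eps\|_2^2+\int_Q|\nabla v^\eps|^p$ by a random variable whose second moment is bounded uniformly in $\eps$. Theorem \ref{gen} then yields
\begin{equation}\label{v}
\E\sup_t\|v^\eps-\bar u\|_2^2\le C\eps^\alpha .
\end{equation}
The noise $\mathcal W=\sum_kA(x/\eps-k)B^k$ has bounded covariance trace in $H$. By It\^o's formula, $\E\int_Q|\nabla u^\eps|^p\le C$.

To compare $u^\eps$ with $v^\eps$, we introduce
\[
\Psi(t,x)=\eps\sum_k\int_{-\eps^{-2}}^{t/\eps^2}A_{t/\eps^2-s}(x/\eps-k)\,d\beta^k(s),
\]
which satisfies $d\Psi=\Delta\Psi\,dt+d\mathcal W$. By (\ref{heat}), at each point of $Q$ the variance of $\Psi$ is at most $C\eps$, and that of $\nabla\Psi-\Gamma^\eps$ is at most $C\eps^d$. The Gaussian supremum bound on each of the $O(\eps^{-d-2})$ cells gives $\E\sup_Q|\Psi|^2\le C\eps|\log\eps|$.

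Let $r=\eps^{1/4}$. Let $0\le\zeta\le1$ be a smooth function that vanishes on $\Sigma_{r/2}$, equals $1$ on $U\setminus\Sigma_{2r}$, and satisfies $|\nabla\zeta|\le C/r$. Put
\[
D=u^\eps-v^\eps-\zeta\Psi,\qquad G=a(\nabla u^\eps)-a(\nabla v^\eps+\Gamma^\eps),
\]
\[
\Theta=\Gamma^\eps-\nabla(\zeta\Psi),\qquad\Theta'=\Gamma^\eps-\zeta\nabla\Psi .
\]
Then $D$ takes its values in $X$, and
\[
dD=\big(\dv(G+\Theta')+\nabla\Psi\,\nabla\zeta\big)\,dt+(1-\zeta)\,d\mathcal W,\qquad\nabla D=\nabla u^\eps-(\nabla v^\eps+\Gamma^\eps)+\Theta .
\]
The monotonicity of $a$ gives $G\cdot\nabla D\ge G\cdot\Theta$. The covariance trace of $(1-\zeta)\mathcal W$ is at most $Cr$. It\^o's formula, (\ref{poin}) and the Burkholder--Davis--Gundy inequality therefore give
\[
\E\sup_t\|D\|_2^2\le Cr+C\,\E\int_0^T\Big(\|G\|_{p'}\|\Theta\|_p+\|\nabla D\|_p\big(\|\Theta'\|_{p'}+\|\nabla\Psi\|_{L^{p'}(\Sigma_{2r})}\big)\Big)dt .
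\]
Now $\E\int_Q(|G|^{p'}+|\nabla D|^p)\le C$, while the variance bounds above give
\[
\E\int_Q\big(|\Theta|^{\bar p}+|\Theta'|^{\bar p}+1_{\Sigma_{2r}}|\nabla\Psi|^{\bar p}\big)\le Cr .
\]
By H\"older's inequality, $\E\sup_t\|D\|_2^2\le Cr^{1/\bar p}$. Together with (\ref{v}) and the bound on $\Psi$, this proves the theorem.\eop

\begin{thebibliography}{99}

\bibitem{Al} K. S. Alexander, \emph{Approximation of subadditive functions and convergence rates in limiting-shape results}, Ann. Probab. 25 (1997).

\bibitem{ABM} S. Armstrong, A. Bordas, J.-C. Mourrat, \emph{Quantitative stochastic homogenization and regularity theory of parabolic equations}, Anal. PDE 11 (2018).

\bibitem{ACS} S. Armstrong, P. Cardaliaguet, P. E. Souganidis, \emph{Error estimates and convergence rates for the stochastic homogenization of Hamilton--Jacobi equations}, J. Amer. Math. Soc. 27 (2014).

\bibitem{AD} S. Armstrong, P. Dario, \emph{Quantitative hydrodynamic limits of the Langevin dynamics for gradient interface models}, Electron. J. Probab. 29 (2024).

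\bibitem{AM} S. Armstrong, J.-C. Mourrat, \emph{Lipschitz regularity for elliptic equations with random coefficients}, Arch. Ration. Mech. Anal. 219 (2016).

\bibitem{AS} S. Armstrong, C. K. Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{BE} H. Brezis, I. Ekeland, \emph{Un principe variationnel associ\'e \`a certaines \'equations paraboliques}, C. R. Acad. Sci. Paris 282 (1976).

\bibitem{CDS} P. Cardaliaguet, N. Dirr, P. E. Souganidis, \emph{Scaling limits and stochastic homogenization for some nonlinear parabolic equations}, J. Differential Equations 307 (2022).

\bibitem{CG} N. Clozeau, A. Gloria, \emph{Quantitative nonlinear homogenization: control of oscillations}, arXiv:2104.04263.

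\bibitem{Da} P. Dario, \emph{Hydrodynamic limit for a class of degenerate convex $\nabla\varphi$-interface models}, preprint, 2024.

\bibitem{EP} Y. Efendiev, A. Pankov, \emph{Homogenization of nonlinear random parabolic operators}, Adv. Differential Equations 10 (2005).

\bibitem{FN} J. Fischer, S. Neukamm, \emph{Optimal homogenization rates in stochastic homogenization of nonlinear uniformly elliptic equations and systems}, arXiv:1908.02273.

\bibitem{Fi} S. Fitzpatrick, \emph{Representing monotone operators by convex functions}, Proc. Centre Math. Anal. Austral. Nat. Univ. 20 (1988).

\bibitem{FS} T. Funaki, H. Spohn, \emph{Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model}, Comm. Math. Phys. 185 (1997).

\bibitem{GX} J. Geng, Q. Xu, \emph{Sharp error estimates in stochastic homogenization of parabolic systems with time-dependent coefficients}, arXiv:2605.18201.

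\bibitem{G} N. Ghoussoub, \emph{Self-dual partial differential systems and their variational principles}, Springer, 2009.

\bibitem{GM} N. Ghoussoub, A. Moameni, \emph{Anti-symmetric Hamiltonians (II): Variational resolutions for Navier--Stokes and other nonlinear evolutions}, arXiv preprint, 2007.

\bibitem{GMZ} N. Ghoussoub, A. Moameni, R. Z\'arate S\'aiz, \emph{Homogenization of maximal monotone vector fields via selfdual variational calculus}, arXiv:1001.3434.

\bibitem{KRV} E. Kosygina, F. Rezakhanlou, S. R. S. Varadhan, \emph{Stochastic homogenization of Hamilton--Jacobi--Bellman equations}, Comm. Pure Appl. Math. 59 (2006).

\bibitem{KR} N. V. Krylov, B. L. Rozovskii, \emph{Stochastic evolution equations}, J. Soviet Math. 16 (1981).

\bibitem{LS} J. Lin, C. K. Smart, \emph{Algebraic error estimates for the stochastic homogenization of uniformly parabolic equations}, arXiv:1501.03718.

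\bibitem{RW} R. T. Rockafellar, R. J.-B. Wets, \emph{Variational analysis}, Springer, 1998.

\bibitem{Wi} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971).

\end{thebibliography}
\end{document}
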